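\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}\newcommand{\cZ}{\mathcal Z}
\newcommand{\hY}{\hat{\mathcal Y}}
\newcommand{\Q}{\mathbb Q}\newcommand{\bE}{\mathbb E}
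\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Mod}{Mod}\DeclareMathOperator{\Mot}{Mot}
\DeclareMathOperator{\Shv}{Shv}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Cyl}{Cyl}\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fiber}{Fiber}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator*{\colim}{colim}
\newcommand{\dual}{\mathrm{dual}}\newcommand{\loc}{\mathrm{loc}}

\title{The structure of internally projective dualizable categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Efimov showed that a proper $\omega_1$-compact dualizable module over a rigid monoidal category is internally projective. This result underlies his approach to the $K$-theory of nuclear modules. He left open the description of all internally projective modules, and suggested that they are always proper.

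We give the description, over any rigid base and in every cardinality. A dualizable module is internally projective if and only if it is a transfinite admissible extension of proper $\omega_1$-compact modules. This is the categorical form of the theorem of Kaplansky and Raynaud--Gruson. It follows that internal projectivity implies properness, and we show that the converse is false. We also prove that there are enough internally projective modules, and that internal projectivity descends along faithfully flat maps.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Fix a rigid $\bE_1$-monoidal category $\cE$, for instance the category of spectra or the derived category of a commutative ring. Two dualizable left $\cE$-modules $\cC$ and $\cD$ have an internal Hom
\[
\cH(\cC,\cD)=\underline{\Hom}^{\dual}_{\cE}(\cC,\cD).
\]
It is a dualizable category whose compact objects are the strongly continuous $\cE$-linear functors from $\cC$ to $\cD$. Nuclear modules on a formal scheme, rigidifications of locally rigid categories and dualizable homotopy fixed points all arise in this way \cite{E25a}. One gains access to the localizing invariants of such categories when $\cH(\cC,-)$ preserves short exact sequences. In that case $\cC$ is called \emph{internally projective}.

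Efimov proved that $\cC$ is internally projective if it is proper and $\omega_1$-compact \cite[Theorem 3.6]{E25a}. He compared this with one half of the theorem of Kaplansky and Raynaud--Gruson \cite{Kap58,RG71}. That theorem says that a module over a ring is projective exactly when it is flat, Mittag-Leffler, and a direct sum of countably presented modules. For categories flatness is automatic, and properness plays the role of the Mittag-Leffler condition. In \cite[Section 3.3]{E25a} Efimov raised the problem of describing all internally projective modules, and suggested that they are always proper. We solve this problem and confirm his suggestion.

Call a submodule $\cA\subset\cC$ \emph{admissible} if the inclusion has a left adjoint and a strongly continuous right adjoint. A \emph{Kaplansky filtration} of $\cC$ is a continuous well-ordered chain of submodules
\[
0=\cC_0\subset\cC_1\subset\dots\subset\cC_\lambda=\cC
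\]
in which each $\cC_\alpha$ is admissible in $\cC_{\alpha+1}$, with proper and $\omega_1$-compact quotient. Our main result is the following.

\begin{theo}\label{th:main}
A dualizable left $\cE$-module is internally projective if and only if it has a Kaplansky filtration. Every internally projective module is proper. In particular, an $\omega_1$-compact module is internally projective if and only if it is proper.
\end{theo}

Direct sums cannot replace filtrations here, and admissibility cannot be dropped. Both points are visible for the derived category of representations of a bipartite graph, which is always proper. It is internally projective exactly when the vertices can be well-ordered so that each has finitely many earlier neighbours (Corollary \ref{cor:graphs}). An uncountable star satisfies this condition, and the complete bipartite graph $K_{\aleph_0,\aleph_1}$ does not.

The proof requires a substitute for free modules, which is of independent interest.

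\begin{theo}\label{th:enough}
Every dualizable left $\cE$-module is a quotient of an internally projective one.
\end{theo}

The closest earlier result is Efimov's resolution of countably presented, relatively compactly generated modules by nuclear ones \cite{E25b}. Theorem \ref{th:enough} produces proper modules, and it needs neither countability nor compact generation.

The classical application of the Raynaud--Gruson criterion is the descent of projectivity. It has an exact counterpart.

\begin{theo}\label{th:descent_intro}
Let $R\to R'$ be a faithfully flat map of connective $\bE_\infty$-rings. A dualizable $R$-linear category $\cC$ is internally projective over $R$ if and only if $\cC\otimes_RR'$ is internally projective over $R'$.
\end{theo}

The classification also decides exactness in the standard examples. A smashing ideal is internally projective if and only if it is a direct sum of $\omega_1$-compact ideals (Corollary \ref{cor:ideals}). Thus the countability hypothesis in Efimov's theorem is necessary in this case, up to direct sums. For sheaves on a locally compact Hausdorff space the condition is paracompactness. We also determine the spaces over which dualizable limits are exact (Corollary \ref{cor:spaces}).

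We now explain the argument and its sources. We first show that internal projectivity is equivalent to an \emph{interpolation property}: a map $\id_\cC\to MU$ can be lifted to $\id_\cC\to MX$, where $X\to U$ and $X$ is strongly continuous. This property is modelled on \cite[Lemma 3.10]{E25a}, and our proof that it suffices is a variant of Efimov's deduction from that lemma. The gain is that interpolation is a lifting problem, so it can be solved by transfinite induction, as in Eklof's lemma \cite{Ekl77}. For the converse we cover $\cC$ by a filtered module and obtain an approximate section of the cover. We then run Kaplansky's closing-off argument, using families of closed subsets in the manner of Hill \cite{Hil81}. The step from an approximate section to admissible submodules is analogous to the use of the Freese--Nation property for projective Boolean algebras \cite{HS94}.

The results of this paper are structural. Efimov's theorem is used as an input and is not reproved. We complete it to a classification, but we do not obtain a new computation of the $K$-theory of formal schemes.

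Section \ref{sec:prelim} collects the facts about dualizable modules that we need. Section \ref{sec:interp} treats the interpolation property. In Section \ref{sec:filtrations} we prove that a Kaplansky filtration implies internal projectivity. Theorem \ref{th:enough} is proved in Section \ref{sec:covers}, Theorem \ref{th:main} in Section \ref{sec:structure}, and Theorem \ref{th:descent_intro} in Section \ref{sec:descent}. Section \ref{sec:examples} contains the applications.

\section{Preliminaries on dualizable modules}\label{sec:prelim}

\subsection{Notation and terminology}
A \emph{module} is a dualizable left $\cE$-module. Functors between modules are $\cE$-linear and continuous, that is, they preserve colimits. A functor $F$ is \emph{strongly continuous} if its right adjoint $F^R$ is continuous. We write $\Fun^L(\cC,\cD)\simeq\cC^\vee\otimes_\cE\cD$ for the category of all functors, and $\Fun^{LL}(\cC,\cD)$ for the strongly continuous ones. The latter is closed under cones, shifts and retracts. The external product of objects or functors is denoted by $\boxtimes$. A module is \emph{proper} if $\ev:\cC\otimes\cC^\vee\to\cE$ is strongly continuous.

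A \emph{quotient functor} is a strongly continuous functor with fully faithful right adjoint. A \emph{submodule} is a localizing subcategory, stable under $\cE$, whose inclusion $\iota$ is strongly continuous. Its \emph{projector} is $e=\iota\iota^R$. A submodule $\cA$ of a proper module $\cC$ is proper, because $\ev_\cA$ is the restriction of $\ev_\cC$ along a strongly continuous functor.

The internal Hom is characterized by the equivalence
\[
\Fun^{LL}(\cA,\cH(\cC,\cD))\simeq\Fun^{LL}_\cE(\cA\otimes\cC,\cD),
\]
where $\cA$ is any dualizable category. The functor $\cH(\cC,-)$ is a right adjoint, so it preserves kernels. Hence $\cC$ is internally projective if and only if $\cH(\cC,-)$ preserves quotient functors.

We use the following known facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:linear} The action $\cE\otimes\cC\to\cC$ is strongly continuous. A continuous adjoint of an $\cE$-linear functor is $\cE$-linear \cite[Lemmas 9.3.2 and 9.3.6]{GR17}.

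\item\label{F:compact} A morphism $x\to y$ is \emph{compact} if its composite with any map from $y$ to a filtered colimit factors through a term of the colimit. Let $\hY:\cC\to\Ind(\cC^{\omega_1})$ be the left adjoint of the colimit functor. Then $\hY(y)$ presents $y$ as a filtered colimit of $\omega_1$-compact objects $y_i$ with $y_i\to y$ compact. Each $\omega_1$-compact object is the colimit of a $\Q$-indexed chain of compact morphisms. External products of compact morphisms are compact. Strongly continuous functors commute with $\hY$, and they preserve compact morphisms and $\kappa$-compact objects. Conversely, $F$ is strongly continuous if its source is generated by colimits of sequences of compact morphisms which remain compact under $F$. See \cite[Section 1]{E24} and \cite{Ram24}.

\item\label{F:kappa} The category $\Cat^{\dual}_\cE$ of modules and strongly continuous functors is $\omega_1$-presentable. For an uncountable regular $\kappa$, a module $\cC$ is $\kappa$-compact if and only if $\ev$ preserves $\kappa$-compact objects and $\id_\cC$ is $\kappa$-compact in $\Fun^L(\cC,\cC)$ \cite[Theorem 1.13]{E25a}. Colimits of modules are computed in presentable categories. In a filtered colimit of fully faithful functors the structure functors are fully faithful \cite[Section 1]{E24}.

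\item\label{F:dual} Duality is a covariant equivalence between left and right modules. It sends a strongly continuous functor $F$ to $F^{\vee,L}=(F^R)^\vee$. It preserves submodules, quotient functors, generating families of functors and $\kappa$-compactness. It commutes with the internal Hom \cite[Remark 3.5]{E25a}, so it preserves internal projectivity.

\item\label{F:ind} For an uncountable regular $\kappa$, the category $\Ind(\cD^\kappa)$ is a module which contains $\cD$ as a submodule via $\hY$. If $\cC$ is $\kappa$-compact, then
\[
\cH(\cC,\Ind(\cD^\kappa))\simeq\Ind(\cK),\qquad
\cK=\Fun^{LL}(\cC,\Ind(\cD^\kappa))\simeq\Fun^L(\cC,\cD)^\kappa .
\]
See \cite[Propositions 1.16 and 1.17, Theorem 3.2 and its proof]{E25a}. The reason is that strongly continuous functors into $\Ind(\cD^\kappa)$ are the same as functors into $\cD$ which preserve $\kappa$-compact objects.
\end{enumerate}

Our one deep input is the following.

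\begin{theo}[{\cite[Theorem 3.6]{E25a}}]\label{th:efimov}
A proper $\omega_1$-compact module is internally projective.
\end{theo}

\subsection{Generating families}
Let $F_i:\cA_i\to\cC$, $i\in I$, be strongly continuous functors from modules to a presentable left $\cE$-module. For $T\subset I$ let $\cC_T$ be the localizing subcategory generated by the images of the $F_i$ with $i\in T$. The family is \emph{generating} if $\cC_I=\cC$.

\begin{lemma}\label{lem:gen}
Each $\cC_T$ is dualizable, and its inclusion is strongly continuous. Write $e_T$ for its projector. If $T$ is a directed union of subsets $T_k$, then $e_T=\colim_k e_{T_k}$. If the family is generating, the following also hold.
\begin{enumerate}
\item A functor $G$ out of $\cC$ is strongly continuous if and only if every $GF_i$ is.
\item Let $\cB$ be an $\omega_1$-compact module, and let $G:\cB\to\cC$ preserve $\omega_1$-compact objects. Then $G$ lands in $\cC_T$ for some countable $T$.
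\item If $\cC$ is proper, $I$ is countable and all $\cA_i$ are $\omega_1$-compact, then $\cC$ is $\omega_1$-compact.
\end{enumerate}
\end{lemma}

\begin{proof}
The functors $F_i^R$ with $i\in T$ are continuous, and they are jointly conservative on $\cC_T$. Hence $\cC_T$ is dualizable \cite[Proposition 1.55]{E24}. The continuity of $e_T$, the formula for directed unions and statement (i) can all be checked after applying these functors, where they are clear.

For (ii), the functor $\id\boxtimes G:\cB^\vee\otimes_\cE\cB\to\cB^\vee\otimes_\cE\cC$ preserves $\omega_1$-compact objects, because it does so on external products. It sends $\id_\cB$ to $G$. So $G$ is $\omega_1$-compact in $\Fun^L(\cB,\cC)$. But $G=\colim_Te_TG$, with $T$ running over the countable subsets of $I$. Hence $G$ is a retract of some $e_TG$.

For (iii), let $F:\cA\to\cC$ be the sum of the $F_i$. The module $\cA=\bigoplus_i\cA_i$ is $\omega_1$-compact. The functor $F^R$ is continuous and conservative, so $\id_\cC$ is the geometric realization of the powers $(FF^R)^{n+1}$. The object $FF^R$ is the image of $\id_\cA$ under the strongly continuous functor $F^{\vee,L}\boxtimes F$, so it is $\omega_1$-compact. Composition in $\Fun^L(\cC,\cC)$ is given by $\id\boxtimes\ev\boxtimes\id$, which is strongly continuous because $\cC$ is proper. Hence all powers of $FF^R$ are $\omega_1$-compact, and so is $\id_\cC$. Now apply \ref{F:kappa}.
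\end{proof}

The next lemma provides our basic cell. It is a presentation of the generator $\Shv_{\geq0}(\mathbb R;\cE)$ from \cite[Theorem D.1]{E24} and \cite[Theorem 1.13]{E25a}.

\begin{lemma}\label{lem:cell}
There is a proper $\omega_1$-compact module $\cS$ with an $\omega_1$-compact object $s$ having the following property. For every module $\cC$ and every $x\in\cC^{\omega_1}$, some strongly continuous functor $\cS\to\cC$ sends $s$ to $x$.
\end{lemma}

\begin{proof}
By \ref{F:linear} and base change we may assume that $\cE=\Sp$. Let $\cP=\Fun(\Q^{op},\Sp)$, with representable objects $h_a$. The spectra $\Hom(h_a,h_b)$ are finite, so $\cP$ is proper. It is $\omega_1$-compact by Lemma \ref{lem:gen}(iii).

For $a\in\Q\cup\{\infty\}$ put $s_a=\colim_{b<a}h_b$. Let $\cS\subset\cP$ be generated by these objects, and put $s=s_\infty$. For $b<c$ the map $s_b\to s_c$ factors through the compact object $h_b$, and $s_a=\colim_{b<a}s_b$. Therefore
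\[
\Hom\Big(s_a,\bigoplus\nolimits_i z_i\Big)\simeq\lim_{b<a}\bigoplus\nolimits_i\Hom(s_b,z_i).
\]
So the right orthogonal of $\cS$ is closed under direct sums. Thus $\cS$ is a submodule of $\cP$, and in particular it is proper.

The cone of $s_a\to h_a$ is supported at the single point $a$, so it is right orthogonal to $\cS$. Hence the projector $e$ sends $h_a$ to $s_a$, and it preserves $\omega_1$-compact objects. As in the proof of Lemma \ref{lem:gen}(ii), $e$ is $\omega_1$-compact in $\cP^\vee\otimes\cP$. It is the image of $\id_\cS$ under the fully faithful functor from $\cS^\vee\otimes\cS$. So $\cS$ is $\omega_1$-compact.

Finally, write $x=\colim_{a\in\Q}x_a$ with compact transition maps. Let $F:\cP\to\cC$ send $h_a$ to $x_a$. Then $F(s)=x$. For $b<b'<c$ the map $F(s_b)\to F(s_c)$ factors through $x_b\to x_{b'}$, so it is compact. By \ref{F:compact}, $F$ is strongly continuous on $\cS$.
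\end{proof}

\subsection{Admissible submodules and cylinders}
Let $\iota:\cA\to\cC$ be a submodule with projector $e$. The projector of $\cA^\vee\subset\cC^\vee$ is $e^\vee$. The functor $e$ is strongly continuous if and only if $\iota^R$ is. The functor $e^\vee$ is strongly continuous if and only if $\iota^\vee$ is, that is, if and only if $\iota$ has a left adjoint. So the following agrees with the definition in the introduction.

\begin{defi}
The submodule $\cA$ is admissible if both $e$ and $e^\vee$ are strongly continuous.
\end{defi}

Suppose that $\cA$ is admissible, and let $q:\cC\to\cB=\cC/\cA$ be the quotient. Since $\iota$ has a left adjoint, $q$ has a fully faithful left adjoint $j$, which is strongly continuous. The functors $\iota$ and $j$ generate $\cC$. The \emph{gluing functor} $g=ej$ is strongly continuous, and hence so is $q^R=\Cone(g\to j)$.

Conversely, let $g:\cB\to\cA$ be any functor of modules. Its \emph{cylinder} $\Cyl(g)$ is the category of triples $(b,a,gb\to a)$. There are fully faithful functors
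\[
\iota:\cA\to\Cyl(g),\quad a\mapsto(0,a,0),\qquad\quad j:\cB\to\Cyl(g),\quad b\mapsto(b,gb,\id).
\]
Their right adjoints are the projections to $a$ and to $b$. So $\iota$ and $j$ are strongly continuous and generating, and $\Cyl(g)$ is a module. We have
\[
\iota^Rj=g,\qquad j^R\iota=0.
\]
The functor $\iota$ has the left adjoint $\Cone(gb\to a)$. If $g$ is strongly continuous, then so are both projections, by Lemma \ref{lem:gen}(i). In that case $\cA$ is admissible in $\Cyl(g)$, with quotient $\cB$.

\section{The interpolation property}\label{sec:interp}

\begin{defi}
A module $\cC$ has the interpolation property with respect to a module $\cG$ if the following holds. Suppose we are given functors $U:\cC\to\cG$ and $M:\cG\to\cC$, and a map $\eta:\id_\cC\to MU$. Then there are a strongly continuous functor $X:\cC\to\cG$ and a map $u:X\to U$ such that $\eta$ factors through $Mu:MX\to MU$.
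\end{defi}

The goal of this section is the following criterion.

\begin{theo}\label{th:interp}
Let $\kappa$ be an uncountable regular cardinal and $\cC$ a $\kappa$-compact module. Then $\cC$ is internally projective if and only if it has the interpolation property with respect to $\Ind(\cD^\kappa)$ for every module $\cD$.
\end{theo}

We prove the two implications separately. Put $\cG=\Ind(\cD^\kappa)$ and $\cK=\Fun^{LL}(\cC,\cG)$, so that $\cH(\cC,\cG)=\Ind(\cK)$ by \ref{F:ind}.

\begin{proof}[Proof of the ``only if'' part]
Let $U$, $M$ and $\eta$ be given. Put $\cW_1=\Cyl(U)$, with its functors $\iota_1:\cG\to\cW_1$ and $j_1:\cC\to\cW_1$. Put $\cW=\Cyl(M\iota_1^R)$, with its functors $\iota_2:\cC\to\cW$ and $j_2:\cW_1\to\cW$. Define
\[
i=j_2\iota_1:\cG\to\cW,\qquad v=\iota_2:\cC\to\cW,\qquad w=j_2j_1:\cC\to\cW .
\]
These functors are strongly continuous and fully faithful. By construction
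\[
v^Ri=M,\qquad i^Rw=U,\qquad v^Rii^Rw\xrightarrow{\ \sim\ }v^Rw=MU.
\]
So $\eta$ is a map $v\to w$ between compact objects of $\cH(\cC,\cW)$.

Let $q:\cW\to\cW/\cG$ be the quotient. Then $v^Rq^Rqw$ is the cone of $v^Rii^Rw\to v^Rw$, which is zero. Hence $\Hom(qv,qw)=0$. By assumption, the sequence
\[
0\to\Ind(\cK)\to\cH(\cC,\cW)\to\cH(\cC,\cW/\cG)\to0
\]
is exact. Therefore $v\to w$ factors through an object of $\Ind(\cK)$. Since $v$ is compact, it factors as $v\to iX\to w$ with $X\in\cK$. By adjunction these two maps are $\id_\cC\to MX$ and $X\to U$, and they recover $\eta$.
\end{proof}

For the other implication we describe $\cH(\cC,\cD)$ inside $\Ind(\cK)$. Let $e$ be the projector of $\cD\subset\cG$, and let $\cQ=\Fun^{LL}(\cC,\cG/\cD)$. Composition with the quotient functor induces $\rho:\Ind(\cK)\to\Ind(\cQ)$. Put
\[
\Theta=\Fiber(\id\to\rho^R\rho):\Ind(\cK)\to\Ind(\cK).
\]
This functor is continuous. For $X\in\cK$ and an ind-object $Y=(Y_k)$ we have
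\begin{equation}\label{eq:theta}
\Hom(X,\Theta Y)\simeq\colim_k\Hom_{\Fun^L(\cC,\cG)}(X,eY_k).
\end{equation}

\begin{lemma}\label{lem:theta}
Suppose that $\cC$ has the interpolation property with respect to $\cG$. Then $\cH(\cC,\cD)$ is the subcategory $\ker\rho\subset\Ind(\cK)$, and its projector is $\Theta$.
\end{lemma}

\begin{proof}
We first show that $\rho\Theta Y=0$ for $Y\in\cK$. Take $X\in\cK$ and a map $X\to\Theta Y$, that is, a map $t:X\to eY$. Since $eY\simeq e(eY)$, we can view $t$ as a map $\id_\cC\to(X^Re)(eY)$. Apply interpolation with $M=X^Re$ and $U=eY$. We get $X'\in\cK$ and a factorization of $t$ as
\[
X\to eX'\to X'\to eY .
\]
So $X\to\Theta Y$ factors through a map $X\to X'$ which is killed by $\rho$. Since $\Theta Y$ is a filtered colimit of such objects $X$, we get $\rho\Theta Y=0$.

By continuity $\rho\Theta=0$. It follows that $\Theta$ is right adjoint to the inclusion of $\ker\rho$. So this inclusion is strongly continuous, and $\ker\rho$ is the kernel of $\rho$ among dualizable categories.

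On the other hand, $\cH(\cC,\cD)$ is the kernel of $\cH(\cC,\cG)\to\cH(\cC,\cG/\cD)$ among dualizable categories. This functor is $\rho$ followed by the fully faithful functor $\Ind(\cQ)\to\cH(\cC,\cG/\cD)$. So the two kernels agree.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{th:interp}]
Let $\pi:\cD\to\cD'$ be a quotient functor, and use primes for the objects attached to $\cD'$. The induced functor $p:\cG\to\cG'$ satisfies $pe\simeq e'p$.

Composition with $p$ induces $\Pi:\Ind(\cK)\to\Ind(\cK')$, and this is a quotient functor. Indeed, by \ref{F:ind} it comes from the functor $\Fun^L(\cC,\cD)\to\Fun^L(\cC,\cD')$ by restricting to $\kappa$-compact objects. The latter is a quotient functor of dualizable categories, so its kernel is generated by $\kappa$-compact objects. Hence it induces a Verdier quotient on $\kappa$-compact objects \cite[Theorem 4.4.9]{Nee01}.

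We claim that $\Pi$ sends $\ker\Theta$ into $\ker\Theta'$. Let $Y=(Y_k)$ satisfy $\Theta Y=0$. Take $X'\in\cK'$ and a map $t:X'\to e'pY_k=peY_k$. Apply interpolation with $M=X'^Rp$ and $U=eY_k$. We get $X\in\cK$ and $u:X\to eY_k$ such that $t$ factors through $pu$. By \eqref{eq:theta}, $u$ becomes zero in $eY_l$ for some $l\geq k$. Then $t$ becomes zero in $e'pY_l$. This proves the claim.

Let $\iota$ and $\iota'$ be the inclusions of $\cH(\cC,\cD)$ and $\cH(\cC,\cD')$, and put $P=\cH(\cC,\pi)$. We have $\Pi\iota\simeq\iota'P$. Together with the claim and Lemma \ref{lem:theta}, this gives $P\iota^R\simeq\iota'^R\Pi$. Passing to right adjoints, we get
\[
\iota^{RR}P^R\simeq\Pi^R\iota'^{RR}.
\]
The functors $\iota^{RR}$, $\iota'^{RR}$ and $\Pi^R$ are fully faithful. Hence so is $P^R$, and $P$ is a quotient functor.
\end{proof}

\section{Kaplansky filtrations}\label{sec:filtrations}

\begin{defi}
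A Kaplansky filtration of a module $\cC$ is an increasing chain of submodules $(\cC_\alpha)_{\alpha\leq\lambda}$, indexed by ordinals, which satisfies the following conditions.
\begin{enumerate}
\item $\cC_0=0$ and $\cC_\lambda=\cC$.
\item For a limit ordinal $\mu$, the submodules $\cC_\alpha$ with $\alpha<\mu$ generate $\cC_\mu$.
\item Each $\cC_\alpha$ is admissible in $\cC_{\alpha+1}$, and $\cB_\alpha=\cC_{\alpha+1}/\cC_\alpha$ is proper and $\omega_1$-compact.
\end{enumerate}
\end{defi}

In this section we prove one direction of Theorem \ref{th:main}.

\begin{theo}\label{th:filtered_projective}
A module with a Kaplansky filtration is internally projective.
\end{theo}

Fix such a filtration, and let $e_\alpha$ be the projector of $\cC_\alpha$. Let $j_\alpha$ and $r_\alpha$ be the left and right adjoints of $\cC_{\alpha+1}\to\cB_\alpha$, regarded as functors $\cB_\alpha\to\cC$. Put $g_\alpha=e_\alpha j_\alpha$ and $q_\alpha=j_\alpha^R$. The functors $j_\alpha$, $g_\alpha$ and $r_\alpha$ are strongly continuous, and there are exact triangles
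\[
g_\alpha\to j_\alpha\to r_\alpha,\qquad e_\alpha\to e_{\alpha+1}\to r_\alpha q_\alpha .
\]
We have $q_\beta e_\alpha=0$ for $\beta\geq\alpha$, and $q_\beta e_\alpha=q_\beta$ for $\beta<\alpha$. Also $e_\alpha r_\alpha=0$. It follows that
\begin{equation}\label{eq:relations}
q_\alpha j_\alpha=\id,\qquad q_\beta r_\alpha=0\quad\text{and}\quad q_\beta j_\alpha=q_\beta g_\alpha\quad\text{for }\beta\neq\alpha .
\end{equation}
The $j_\alpha$ form a generating family. For $S\subset\lambda$ we write $\cC_S$ for the submodule generated by the $j_\alpha$ with $\alpha\in S$. For an initial segment this agrees with the previous notation.

\subsection{Closed subsets}
A \emph{support function} on $\lambda$ assigns to each $\alpha<\lambda$ a countable subset $\sigma(\alpha)\subset\lambda$. A subset $S$ is \emph{$\sigma$-closed} if $\sigma(\alpha)\subset S$ for all $\alpha\in S$. Any union of closed subsets is closed, and each element lies in a countable closed subset.

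\begin{prop}\label{prop:hill}
\begin{enumerate}
\item The functors $q_\beta$ are strongly continuous, and $\cC$ is proper.
\item There is a support function $\sigma$, with $\sigma(\alpha)\subset\alpha$, such that $\cC_S$ is admissible in $\cC$ for every $\sigma$-closed $S$. In particular each $\cC_\alpha$ is admissible in $\cC$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), fix $\beta$. We show by induction on $\alpha$ that $q_\beta j_\alpha$ is strongly continuous. By the induction hypothesis and Lemma \ref{lem:gen}(i), $q_\beta$ is strongly continuous on $\cC_\alpha$. Hence so is $q_\beta g_\alpha$, and \eqref{eq:relations} completes the step. So $q_\beta$ is strongly continuous. Next, the functors $j_\alpha\boxtimes j_\beta^{\vee,L}$ generate $\cC\otimes\cC^\vee$, and
\[
\ev_\cC\circ(j_\alpha\boxtimes j_\beta^{\vee,L})\simeq\ev_{\cB_\beta}\circ(q_\beta j_\alpha\boxtimes\id).
\]
The right hand side is strongly continuous, so $\cC$ is proper.

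For (ii), use Lemma \ref{lem:gen}(ii) to choose a countable $\sigma(\alpha)\subset\alpha$ such that $g_\alpha$ lands in $\cC_{\sigma(\alpha)}$. Let $S$ be $\sigma$-closed, and let $\beta\notin S$. Induction on $\alpha\in S$, using $q_\beta j_\alpha=q_\beta g_\alpha$, shows that $q_\beta j_\alpha=0$. So $q_\beta$ vanishes on $\cC_S$.

Conversely, suppose that $q_\beta z=0$ for all $\beta\notin S$. Then the cone of $e_Sz\to z$ is killed by every $q_\beta$, so $z\in\cC_S$. Thus $\cC_S=\bigcap_{\beta\notin S}\ker q_\beta$. This subcategory is closed under limits, so its inclusion has a left adjoint.

It remains to show that $e_Sj_\alpha$ is strongly continuous for each $\alpha$. We again use induction. If $\alpha\in S$, then $e_Sj_\alpha=j_\alpha$. If $\alpha\notin S$, then $e_Sr_\alpha=0$ by \eqref{eq:relations}. So $e_Sj_\alpha=e_Sg_\alpha$, and $e_S$ is strongly continuous on $\cC_\alpha$ by the induction hypothesis.
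\end{proof}

\subsection{Transfinite interpolation}

\begin{proof}[Proof of Theorem \ref{th:filtered_projective}]
Choose an uncountable regular $\kappa$ such that $\cC$ is $\kappa$-compact, and let $\cG=\Ind(\cD^\kappa)$. By Theorems \ref{th:efimov} and \ref{th:interp}, each $\cB_\alpha$ has the interpolation property with respect to $\cG$. By Theorem \ref{th:interp} it suffices to prove the same for $\cC$. So let $U$, $M$ and $\eta$ be given.

Let $\cZ$ be the category of triples $(E,X,E\to MX)$, where $E\in\Fun^L(\cC,\cC)$ and $X\in\Fun^L(\cC,\cG)$. It is stable, and its colimits are computed componentwise. Put $\xi=(\id,U,\eta)$. We construct a continuous chain of objects
\[
\xi_\alpha=(e_\alpha,X_\alpha,\eta_\alpha)\in\cZ_{/\xi},\qquad\alpha\leq\lambda,
\]
lying over the chain $e_\alpha\to\id$. We require that
\begin{equation}\label{eq:steps}
\Cone(X_\alpha\to X_{\alpha+1})\simeq Z_\alpha q_\alpha
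\end{equation}
for a strongly continuous functor $Z_\alpha:\cB_\alpha\to\cG$. Put $\xi_0=0$. At limit ordinals take colimits, which is allowed by Lemma \ref{lem:gen}.

Suppose that $\xi_\alpha$ is given. Let $\xi'=(E',U',\eta')$ be the cone of $\xi_\alpha\to\xi$, so that $E'=\Cone(e_\alpha\to\id)$. The adjunctions $j_\alpha\dashv q_\alpha$ and $r_\alpha\dashv r_\alpha^R$ give equivalences
\[
\Hom(r_\alpha q_\alpha,MY)\simeq\Hom(r_\alpha,MYj_\alpha)\simeq\Hom(\id_{\cB_\alpha},r_\alpha^RMYj_\alpha),
\]
natural in $Y\in\Fun^L(\cC,\cG)$. So the composite $r_\alpha q_\alpha\to E'\to MU'$ corresponds to a map
\[
\id_{\cB_\alpha}\to(r_\alpha^RM)(U'j_\alpha).
\]
Both functors in brackets are continuous. By interpolation for $\cB_\alpha$, this map lifts along some $Z_\alpha\to U'j_\alpha$ with $Z_\alpha$ strongly continuous. The latter corresponds to a map $Z_\alpha q_\alpha\to U'$. Since $q_\alpha j_\alpha=\id$, the lift corresponds to a map $r_\alpha q_\alpha\to MZ_\alpha q_\alpha$. Together these define a morphism
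\[
\zeta=(r_\alpha q_\alpha,\ Z_\alpha q_\alpha,\ r_\alpha q_\alpha\to MZ_\alpha q_\alpha)\longrightarrow\xi'
\]
in $\cZ$. Put $\xi_{\alpha+1}=\xi\times_{\xi'}\zeta$. Its first component is $e_{\alpha+1}$. There is an exact triangle $\xi_\alpha\to\xi_{\alpha+1}\to\zeta$, which gives \eqref{eq:steps}.

The object $\xi_\lambda$ is a factorization of $\eta$ through $MX_\lambda$. It remains to check that each $X_\mu$ is strongly continuous, and we do so by induction. For a successor this follows from \eqref{eq:steps} and Proposition \ref{prop:hill}(i). Let $\mu$ be a limit ordinal. From \eqref{eq:steps} and the formulas for $q_\beta e_\alpha$ we get $X_\mu e_\alpha\simeq X_\alpha$ for all $\alpha\leq\mu$. So $X_\mu$ is strongly continuous on each $\cC_\alpha$ with $\alpha<\mu$, and hence on $\cC_\mu$. Finally $X_\mu\simeq X_\mu e_\mu$, and $e_\mu$ is strongly continuous by Proposition \ref{prop:hill}(ii).
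\end{proof}

\section{Enough internally projective modules}\label{sec:covers}

In view of Theorem \ref{th:filtered_projective}, the following statement implies Theorem \ref{th:enough}.

\begin{theo}\label{th:cover}
For every module $\cC$ there is a quotient functor $\pi:\cF\to\cC$ such that $\cF$ has a Kaplansky filtration. All steps of this filtration can be taken to be the module $\cS$ of Lemma \ref{lem:cell}.
\end{theo}

\begin{proof}
We construct a chain of modules $\cF^\nu$, $\nu\leq\omega_1$, with compatible strongly continuous functors $\pi_\nu:\cF^\nu\to\cC$. Put $\cF^0=0$, and take colimits at limit ordinals.

Suppose that $\pi_\nu$ is given. For each isomorphism class $w$ of $\omega_1$-compact objects of $\Cyl(\pi_\nu)$, choose a strongly continuous functor $\cS\to\Cyl(\pi_\nu)$ sending $s$ to $w$. Let $\cB=\bigoplus_w\cS$, and let $s_w$ be the copy of $s$ in the summand $w$. We obtain a strongly continuous functor $\cB\to\Cyl(\pi_\nu)$. Its components are strongly continuous functors $g:\cB\to\cF^\nu$ and $h:\cB\to\cC$, with a map $\pi_\nu g\to h$. Define
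\[
\cF^{\nu+1}=\Cyl(g),\qquad\pi_{\nu+1}(b,\,x,\,gb\to x)=\pi_\nu x\sqcup_{\pi_\nu gb}hb .
\]
Then $\pi_{\nu+1}\iota=\pi_\nu$ and $\pi_{\nu+1}j=h$. So $\pi_{\nu+1}$ is strongly continuous by Lemma \ref{lem:gen}(i).

Put $\cF=\cF^{\omega_1}$ and $\pi=\pi_{\omega_1}$. Well-order the summands of each $\cB$ and attach them one at a time. Each attachment is the cylinder of a strongly continuous functor from $\cS$ to the preceding submodule. So we get a Kaplansky filtration of $\cF$ with steps $\cS$.

It remains to prove that $\pi\pi^Rc\to c$ is an isomorphism. By continuity we may assume that $c$ is $\omega_1$-compact. Let $\cI$ be the filtered category of pairs $(x,u)$, where $x\in\cF^{\omega_1}$ is an $\omega_1$-compact object and $u:\pi x\to c$. Then $\pi^Rc=\colim_\cI x$. Let $\cI'\subset\cI$ be the full subcategory on which $u$ is an isomorphism.

Take $(x,u)\in\cI$. By Lemma \ref{lem:gen}(ii), $x$ lies in $\cF^\nu$ for some $\nu<\omega_1$. The triple $w=(x,c,u)$ is an $\omega_1$-compact object of $\Cyl(\pi_\nu)$, being an extension of the images of $x$ and $\Cone(u)$. In $\cF^{\nu+1}$ we have the map $x=g(s_w)\to j(s_w)$, and $\pi$ sends it to $u$. So every object of $\cI$ maps to an object of $\cI'$. Hence $\cI'$ is filtered and cofinal, and $\pi\pi^Rc=\colim_{\cI'}\pi x\simeq c$.
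\end{proof}

\section{The structure of internally projective modules}\label{sec:structure}

In this section $\pi:\cF\to\cC$ is a quotient functor, and $\cF$ has a Kaplansky filtration of length $\lambda$ with functors $j_\alpha:\cB_\alpha\to\cF$. For $S\subset\lambda$ let $\cC_S$ be the submodule generated by the $\pi j_\alpha$ with $\alpha\in S$. The key statement is the following.

\begin{prop}\label{prop:key}
Suppose that $\cC$ is internally projective. Then the following hold.
\begin{enumerate}
\item The module $\cC$ is proper.
\item There is a support function $\tau$ on $\lambda$ such that $\cC_S$ is admissible in $\cC$ for every $\tau$-closed $S$.
\end{enumerate}
\end{prop}

The functor $\pi$ need not have a strongly continuous section. Internal projectivity provides an approximate one, and this will be enough.

\begin{lemma}\label{lem:section}
Suppose that $\cC$ is internally projective. Then there is a map $\theta:\Phi\to\Phi'$ of functors $\cC\to\cF$ with the following properties.
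\begin{enumerate}
\item $\pi\Phi'\simeq\id_\cC$, and $\pi\theta:\pi\Phi\to\id_\cC$ has a section $\varsigma$.
\item $\Phi$ preserves $\omega_1$-compact objects.
\item For every compact morphism $x\to x'$, the induced map $\Phi x\to\Phi'x'$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $P:\cH(\cC,\cF)\to\cH(\cC,\cC)$ is a quotient functor. Let $1\in\cH(\cC,\cC)$ be the compact object given by $\id_\cC$. Write $Z'=P^R1$ as a filtered colimit of $\omega_1$-compact objects $Z_k$ with $Z_k\to Z'$ compact. Then $1=\colim_kPZ_k$. So $PZ\to1$ has a section for some $Z=Z_k$.

Let $a:\cH(\cC,\cF)\otimes\cC\to\cF$ be the universal functor, which is strongly continuous. Put $\Phi=a(Z\boxtimes-)$ and $\Phi'=a(Z'\boxtimes-)$. Property (i) follows from the naturality of $a$. Properties (ii) and (iii) follow from \ref{F:compact}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
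We prove (i). Let $x\to x'$ be a compact morphism in $\cC$, and let $y\to y'$ be a compact morphism in $\cC^\vee=\Fun^L(\cC,\cE)$. By \ref{F:compact} it suffices to show that $y(x)\to y'(x')$ is compact in $\cE$.

Write $y'\pi\in\cF^\vee$ as a filtered colimit of objects $z_k$ with $z_k\to y'\pi$ compact. The composite
\[
y\to y'\xrightarrow{\ y'\varsigma\ }y'\pi\Phi=\colim_kz_k\Phi
\]
factors through some $z_k\Phi$. Hence $y(x)\to y'(x')$ factors as
\[
y(x)\to z_k(\Phi x)\to y'\pi(\Phi'x')=y'(x').
\]
The second arrow is obtained by applying $\ev_\cF$ to an external product of two compact morphisms. It is compact, because $\cF$ is proper by Proposition \ref{prop:hill}(i).

We prove (ii). Let $\sigma$ be the support function for $\cF$ from Proposition \ref{prop:hill}(ii). The module $\cC^\vee$ is internally projective by \ref{F:dual}. So Lemma \ref{lem:section} also applies to $\pi^{\vee,L}:\cF^\vee\to\cC^\vee$, and it gives a functor $\Psi:\cC^\vee\to\cF^\vee$ in the role of $\Phi$. By Lemma \ref{lem:gen}(ii), there is a countable set $\tau(\alpha)\supset\sigma(\alpha)$ such that $\Phi\pi j_\alpha$ lands in $\cF_{\tau(\alpha)}$ and $\Psi(\pi j_\alpha)^{\vee,L}$ lands in $\cF_{\tau(\alpha)}^\vee$.

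Let $S$ be $\tau$-closed. Then $\cF_S$ is admissible, and
\[
\Phi(\cC_S)\subset\cF_S,\qquad\Psi(\cC_S^\vee)\subset\cF_S^\vee .
\]
Let $e$ be the projector of $\cC_S$, and let $f$ be the projector of $\cF_S$. The first inclusion gives $f\Phi e\simeq\Phi e$. So we have a map
\[
e\xrightarrow{\ \varsigma e\ }\pi\Phi e\simeq\pi f\Phi e\to\pi f\Phi .
\]
The functor $\pi f\Phi'$ lands in $\cC_S$. So the map $\pi f\Phi'\to\pi\Phi'=\id$ lifts uniquely to $e$. Consider the composite
\begin{equation}\label{eq:retract}
e\to\pi f\Phi\xrightarrow{\ \pi f\theta\ }\pi f\Phi'\to e .
\end{equation}
Followed by the counit $e\to\id$, it gives the counit again, because $\pi\theta\circ\varsigma=\id$. Hence \eqref{eq:retract} is the identity of $e$.

Now let $x\to x'$ be compact. By \eqref{eq:retract}, the map $ex\to ex'$ factors through $\pi f\Phi x\to\pi f\Phi'x'$. This map is compact, by Lemma \ref{lem:section}(iii) and the strong continuity of $\pi f$. So $e$ preserves compact morphisms, and it is strongly continuous.

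The same argument for $\pi^{\vee,L}$, with $\Psi$ and $f^\vee$ in place of $\Phi$ and $f$, shows that $e^\vee$ is strongly continuous. Thus $\cC_S$ is admissible.
\end{proof}

\begin{lemma}\label{lem:assemble}
If statements (i) and (ii) of Proposition \ref{prop:key} hold for a module $\cC$, then $\cC$ has a Kaplansky filtration.
\end{lemma}

\begin{proof}
For $\alpha<\lambda$ let $T_\alpha$ be a countable $\tau$-closed set containing $\alpha$. Put $S_\beta=\bigcup_{\alpha<\beta}T_\alpha$. The submodules $\cC_{S_\beta}$ form a continuous chain from $0$ to $\cC$. Each of them is admissible in $\cC$, and hence in the next one.

The quotient $\cB=\cC_{S_{\beta+1}}/\cC_{S_\beta}$ embeds in $\cC$ as a submodule, by the left adjoint of the quotient functor. So it is proper. It is generated by the strongly continuous functors $\cB_\alpha\to\cC_{S_{\beta+1}}\to\cB$ with $\alpha\in T_\beta$. So it is $\omega_1$-compact by Lemma \ref{lem:gen}(iii).
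\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
A module with a Kaplansky filtration is internally projective by Theorem \ref{th:filtered_projective}. Conversely, let $\cC$ be internally projective, and choose $\pi:\cF\to\cC$ by Theorem \ref{th:cover}. By Proposition \ref{prop:key} and Lemma \ref{lem:assemble}, $\cC$ is proper and has a Kaplansky filtration. The last assertion follows from this and Theorem \ref{th:efimov}.
\end{proof}

\section{Faithfully flat descent}\label{sec:descent}

In this section $\cE$ is rigid symmetric monoidal and $A\in\cE$ is a commutative algebra. For a module $\cC$ we write $\cC_A=\Mod_A(\cC)$, and similarly for functors. The functor $A\otimes-:\cC\to\cC_A$ is strongly continuous. We call $A$ \emph{pure} if $1\to A$ is a filtered colimit of split monomorphisms $1\to A_i$ in $\cE$.

\begin{theo}\label{th:descent}
If $\cC$ is internally projective over $\cE$, then $\cC_A$ is internally projective over $\cE_A$. The converse holds if $A$ is pure.
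\end{theo}

This implies Theorem \ref{th:descent_intro}. Indeed, if $R\to R'$ is faithfully flat, then its cofiber is flat. By Lazard's theorem \cite[Theorem 7.2.2.15]{Lur17} the cofiber is a filtered colimit of finite free modules. The extension splits over each of them, so $R'$ is pure.

We first show that strong continuity descends.

\begin{lemma}\label{lem:descent}
Suppose that $A$ is pure, and let $F:\cC\to\cD$ be a functor of modules. If $F_A$ is strongly continuous, then so is $F$.
\end{lemma}

\begin{proof}
Call a morphism $\varphi$ of $\cD$ \emph{$A$-null} if $A\otimes\varphi=0$ in $\cD_A$. We make three observations.

First, let $\varphi:x\to y$ be $A$-null and let $c:x'\to x$ be compact. Then $\varphi c=0$. Indeed, $\varphi$ lifts to $\Fiber(y\to A\otimes y)=\colim_i\Fiber(y\to A_i\otimes y)$. So $\varphi c$ becomes zero in some $A_i\otimes y$, which contains $y$ as a summand. In particular the functor $A\otimes-$ is conservative.

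Second, let $\varphi_1:x\to y$ and $\varphi_2:y\to z$ be $A$-null, with $x$ an $\omega_1$-compact object. Then $\varphi_2\varphi_1=0$. To see this, write $x=\colim_nx_n$ with compact transition maps. We have an exact triangle
\[
\bigoplus\nolimits_nx_n\xrightarrow{\ 1-t\ }\bigoplus\nolimits_nx_n\to x\xrightarrow{\ \partial\ }\bigoplus\nolimits_nx_n[1],
\]
where $t$ is given by the transition maps. By the first observation $\varphi_1=\psi\partial$ for some $\psi$. Since $\partial=t\partial$, we have $\varphi_1=\psi t\partial$. Each component of $\psi t$ is compact, so $\varphi_2\psi t=0$. It follows that the functor
\[
\Ind(A\otimes-):\Ind(\cD^{\omega_1})\to\Ind(\cD_A^{\omega_1})
\]
is conservative. Indeed, an ind-object in its kernel has transition maps which are eventually $A$-null, and hence eventually zero.

Third, if $A\otimes z$ is $\omega_1$-compact, then so is $z$. Write $z$ as an $\omega_1$-filtered colimit of $\omega_1$-compact objects $z_k$, and put $c_k=\Cone(z_k\to z)$. The objects $A\otimes c_k$ are $\omega_1$-compact, and their colimit is zero. So we can choose $k_0\leq k_1\leq\dots$ such that all maps $c_{k_n}\to c_{k_{n+1}}$ are $A$-null. By conservativity $\colim_nc_{k_n}=0$. Thus $z=\colim_nz_{k_n}$ is $\omega_1$-compact.

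By the third observation $F$ preserves $\omega_1$-compact objects. So for $x\in\cC$ we have a natural map $\hY(Fx)\to\Ind(F)\hY(x)$ in $\Ind(\cD^{\omega_1})$. It becomes an isomorphism under $\Ind(A\otimes-)$, because $A\otimes-$ and $F_A$ commute with $\hY$. By the second observation it is an isomorphism. Hence $F$ preserves compact morphisms, and it is strongly continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:descent}]
Base change preserves adjunctions, colimits, duals and evaluation functors. So it preserves quotient functors and Kaplansky filtrations. The first assertion now follows from Theorem \ref{th:main}.

Suppose that $A$ is pure and that $\cC_A$ is internally projective. Choose $\pi:\cF\to\cC$ by Theorem \ref{th:cover}, and apply Proposition \ref{prop:key} to $\pi_A$. We find that $\cC_A$ is proper. We also get a support function $\tau$ such that $(\cC_S)_A=(\cC_A)_S$ is admissible for every $\tau$-closed $S$.

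Apply Lemma \ref{lem:descent} to the evaluation $\cC\otimes_\cE\cC^\vee\to\cE$, to the projector of $\cC_S$, and to its dual. It shows that $\cC$ is proper and that these $\cC_S$ are admissible. By Lemma \ref{lem:assemble} and Theorem \ref{th:filtered_projective}, $\cC$ is internally projective.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Bipartite graphs}
Let $k$ be a field and $\cE=D(k)$. View a bipartite graph $\Gamma$ as a poset by orienting all edges from one side to the other. The category $\cC=\Fun(\Gamma^{op},D(k))$ is compactly generated by the representable objects $h_v$, and it is proper.

\begin{cor}\label{cor:graphs}
The module $\cC$ is internally projective if and only if the vertices of $\Gamma$ can be well-ordered so that each vertex has finitely many earlier neighbours.
\end{cor}

In the language of Erd\H os and Hajnal \cite{EH66}, this says that the colouring number of $\Gamma$ is at most $\aleph_0$.

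\begin{proof}
For a set $T$ of vertices, let $\langle T\rangle$ be the submodule generated by the $h_v$ with $v\in T$. Its projector sends $h_v$, for $v\notin T$, to the direct sum of the $h_u$ with $u\in T$ and $u<v$. The dual projector is described in the same way by the opposite order. Hence $\langle T\rangle$ is admissible if and only if every vertex outside $T$ has finitely many neighbours in $T$.

Given a well-ordering as in the statement, apply this criterion to the subgraph spanned by each vertex and its predecessors. We see that the initial segments give a Kaplansky filtration. Its steps are proper, and they are $\omega_1$-compact by Lemma \ref{lem:gen}(iii).

Conversely, suppose that $\cC$ is internally projective, and take $\pi$ and $\tau$ as in Proposition \ref{prop:key}. By Lemma \ref{lem:gen}(ii), each $\pi j_\alpha$ lands in $\langle V_\alpha\rangle$ for a countable set of vertices $V_\alpha$. By the same lemma we can enlarge $\tau(\alpha)$ so that $\langle V_\alpha\rangle\subset\cC_{\tau(\alpha)}$. Then $\cC_S=\langle\bigcup_{\alpha\in S}V_\alpha\rangle$ for every closed $S$.

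So the chain of Lemma \ref{lem:assemble} comes from a continuous chain of vertex sets with countable differences. Each of these sets generates an admissible submodule. Their union contains every vertex $v$, since the simple object at $v$ is right orthogonal to all other $h_u$. Order each difference in type at most $\omega$. The resulting well-ordering has the required property.
\end{proof}

\begin{example}
For a star with any number of leaves, list the centre first. We get an internally projective module which need not be $\omega_1$-compact and is not a nontrivial direct sum.

Now let $\Gamma=K_{\aleph_0,\aleph_1}$, and suppose that it has a well-ordering as above. Each vertex of the uncountable side then precedes some vertex of the countable side. So one vertex of the countable side has uncountably many earlier neighbours, a contradiction. Thus a proper compactly generated category over a field need not be internally projective.
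\end{example}

\subsection{Smashing ideals}
Let $\cE$ be rigid symmetric monoidal. A submodule $\cI\subset\cE$ is the same as a smashing ideal, and it is proper. Its projector is the tensor product with an object $u_\cI$. By \ref{F:kappa}, $\cI$ is $\omega_1$-compact if and only if $u_\cI$ is. The category $\cH(\cI,\cE)$ is the rigidification of $\cI$ \cite[Proposition 4.1]{E25a}.

\begin{cor}\label{cor:ideals}
A smashing ideal is internally projective if and only if it is a direct sum of $\omega_1$-compact smashing ideals.
\end{cor}

\begin{proof}
Such a direct sum has a Kaplansky filtration. Conversely, take a Kaplansky filtration $(\cI_\alpha)$ of $\cI$. The image $\cJ_\alpha$ of $j_\alpha$ is a smashing ideal, and it meets $\cI_\alpha$ in zero. The gluing functor $g_\alpha=u_{\cI_\alpha}\otimes j_\alpha(-)$ lands in both ideals, so it vanishes. By \eqref{eq:relations} and induction, the ideals $\cJ_\alpha$ are mutually orthogonal. Hence $\cI=\bigoplus_\alpha\cJ_\alpha$.
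\end{proof}

\begin{example}
Let $X$ be a locally compact Hausdorff space, with one-point compactification $X^+$. Let $\cE=\Shv(X^+;D(k))$ and $\cI=\Shv(X;D(k))$. The direct summands of $u_\cI=k_X$ are the sheaves $k_V$ with $V\subset X$ open and closed. Such a sheaf is $\omega_1$-compact exactly when $V$ is $\sigma$-compact. So $\cI$ is internally projective if and only if $X$ is a disjoint union of $\sigma$-compact open subsets, that is, if and only if $X$ is paracompact. This parallels Helemskii's criterion for the projectivity of $C_0(X)$ \cite{Hel89}.
\end{example}

\begin{example}
For a noetherian ring $R$, the smashing ideals of $D(R)$ correspond to specialization closed subsets of the spectrum \cite{Nee92}. Consider the ideal of complexes with torsion homology. For $R=\mathbb C[x]$ it is the direct sum of its primary parts, so it is internally projective. For $R=\mathbb C[x,y]$ the corresponding subset is connected under specialization, and it is not a countable union of closed subsets. So in this case the ideal is not internally projective.
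\end{example}

\subsection{Limits over spaces}
The next statement supplies the converse to \cite[Corollary 3.30]{E25a} and the remark following it.

\begin{cor}\label{cor:spaces}
Let $X$ be a connected pointed space. The limit functor $\Fun(X,\Cat^{\dual}_{\Sp})\to\Cat^{\dual}_{\Sp}$ preserves short exact sequences if and only if the constant functor $\mathbb S$ is compact in $\Fun(\Omega X,\Sp)$. For a discrete group $G$, dualizable homotopy fixed points are exact if and only if $G$ is finite.
\end{cor}

\begin{proof}
Let $\cE=\Fun(\Omega X,\Sp)$ with Day convolution. It is generated by compact invertible objects, so it is rigid. Its modules are the $X$-indexed diagrams of dualizable categories. The limit functor is $\cH(\Sp,-)$, where $\Sp$ has the trivial action.

The module $\Sp$ is generated by the compact object $\mathbb S$. By Lemma \ref{lem:gen}(i), it is proper if and only if the endomorphism object of $\mathbb S$ in $\cE$ is compact. This object is the constant functor. If the module is proper, it is $\omega_1$-compact by Lemma \ref{lem:gen}(iii). Now apply Theorem \ref{th:main}.
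\end{proof}

\subsection{Localizing motives}
Let $\kappa$ be an uncountable regular cardinal. Let $\cU_{\loc,\kappa}:\Cat^{\dual}_\cE\to\Mot^{\loc}_{\cE,\kappa}$ be the universal localizing invariant commuting with $\kappa$-filtered colimits. The formula of \cite[Corollary 3.8]{E25a} extends to the whole class we have described.

\begin{cor}
Let $\cC$ be a $\kappa$-compact module with a Kaplansky filtration. Then for every module $\cD$ we have
\[
\Hom\big(\cU_{\loc,\kappa}(\cC),\cU_{\loc,\kappa}(\cD)\big)\simeq K^{\mathrm{cont}}\big(\cH(\cC,\cD)\big).
\]
\end{cor}

\begin{proof}
We follow the argument of loc.\ cit. By \ref{F:kappa}, the functor $-\otimes\cC$ sends $\omega_1$-compact categories to $\kappa$-compact modules. So its right adjoint $\cH(\cC,-)$ commutes with $\kappa$-filtered colimits. Both functors preserve short exact sequences, the second one by Theorem \ref{th:filtered_projective}. Hence the functors, the unit and the counit descend to an adjunction between $\Mot^{\loc}_{\Sp,\kappa}$ and $\Mot^{\loc}_{\cE,\kappa}$. It remains to use that the motive of $\Sp$ corepresents $K^{\mathrm{cont}}$.
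\end{proof}

We do not prove the corresponding formula for finitary motives, that is, for $\kappa=\omega$. When $\cC$ is proper and $\omega_1$-compact, that formula is due to Efimov \cite{E25b}.

\end{document}
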